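# Limit F-signature functions beyond diagonal hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caminata, Shideler, Tucker and Zerman proved that the F-signature function of a diagonal hypersurface converges as $p\to\infty$, together with its one-sided derivatives, to a piecewise polynomial function. We prove this for every polynomial in two variables, for all iterated compositions of such polynomials in disjoint variables, and for all isolated singularities of corank at most two. We also determine the optimal rates of convergence. The main tool is a limit theorem for Hilbert–Kunz multiplicities on surface singularities that need not be graded.

## 1. Results

Let $0\ne f\in\mathbb Z[x_1,\dots,x_n]$ with $f(0)=0$. Let $A_p=\mathbb F_p[[x_1,\dots,x_n]]$, with maximal ideal $\mathfrak m$, and let $q$ denote a power of $p$. Put
$$\phi_{f,p}(a/q)=q^{-n}\,\ell\big(A_p/(\mathfrak m^{[q]},f^a)\big).$$
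By [BST], this extends to a concave, nondecreasing, Lipschitz function on $[0,1]$, and $1-\phi_{f,p}(t)$ is the F-signature of the pair $(A_p,f^t)$. Moreover,
$$\partial_+\phi_{f,p}(0)=e_{HK}(A_p/f),\qquad \partial_-\phi_{f,p}(1)=s(A_p/f).$$

### Previous work

- For diagonal $f$, Gessel and Monsky [GM] found $\lim_p e_{HK}(A_p/f)$. Theorem A of [CSTZ] shows that $\phi_{f,p}$ converges uniformly to a piecewise polynomial function, and that the one-sided derivatives converge.
- Brosowsky, Coskun, Pande and Tucker [BCPT] found the limit function of $x^ay^b(x^u+y^v)^c$.
- Meng [Me] proved an integral formula for compositions in disjoint variables. It shows that existence of the limit passes to sums in disjoint variables. He also treated binomials, and proved $\phi_{f,p}\ge\lim_p\phi_{f,p}$ for Fermat hypersurfaces.
- Castillo-Rey [CR] computed the limit invariants of all simple singularities. He records that their existence for general hypersurfaces is open.
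- For quadrics, Pak, Shapiro, Smirnov and Yoshida [PSSY] showed that $e_{HK}$ is a rational function of $p^2$.
- Trivedi [Tr] proved that the limit Hilbert–Kunz multiplicity exists for homogeneous ideals in two-dimensional standard graded domains.

The building blocks in these results are all graded. Ours need not be.

### New results

Define *tree polynomials* recursively. A variable is a tree polynomial. If $g,h$ are tree polynomials in disjoint sets of variables, and $0\neq\Phi\in\mathbb Z[u,v]$ is any polynomial with $\Phi(0,0)=0$, then $\Phi(g,h)$ is a tree polynomial.

This class contains all diagonal polynomials, all plane curve singularities (reduced or not), and all sums and products of plane curve equations in disjoint variables.

**Theorem 1.** Let $f$ be a tree polynomial in $n$ variables, or a polynomial with an isolated critical point at $0$ whose Hessian has rank at least $n-2$. There are a constant $C$ and a continuous function $\phi_f$ on $[0,1]$ such that, for all large $p$ and all $t$:

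(a) $0\le\phi_{f,p}(t)-\phi_f(t)\le C/p^2$;

(b) $|\partial_\pm\phi_{f,p}(t)-\partial_\pm\phi_f(t)|\le C/p$;

(c) $0\le e_{HK}(A_p/f)-\partial_+\phi_f(0)\le C/p^2$ and $0\le\partial_-\phi_f(1)-s(A_p/f)\le C/p^2$.

The function $\phi_f$ is piecewise polynomial of degree at most $n$, with rational coefficients and finitely many rational breakpoints. In particular, the limit Hilbert–Kunz multiplicity and the limit F-signature exist and are rational. None of the exponents of $p$ can be improved.

For the next statements, fix an algebraically closed field $k_0$ of characteristic zero and a model of the data over a finitely generated subring $\Lambda\subset k_0$. A *reduction* is the base change along a map from $\Lambda$ to an algebraically closed field $k$ of characteristic $p>0$. *Almost all* reductions means all those in which some fixed nonzero element of $\Lambda$ stays nonzero. By Chevalley's theorem we may enlarge $\Lambda$ freely.

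**Theorem 2.** Let $R$ be the local ring of a closed point of a normal surface over $k_0$. Let $g_1,\dots,g_N$ be nonzero elements generating an ideal primary to the maximal ideal. For a reduction $R_k$ and $t\in[0,1]^N$, put
$$H_k(t)=\lim_{q\to\infty}q^{-2}\,\ell\big(R_k/(g_1^{\lceil qt_1\rceil},\dots,g_N^{\lceil qt_N\rceil})\big).$$
There are a constant $C$ and a continuous function $H$ such that, for almost all reductions,
$$0\le H_k(t)-H(t)\le C/p^2\qquad\text{for all }t\in[0,1]^N.$$
The cube is a finite union of rational polytopes, on each of which $H$ is a polynomial of degree at most two with rational coefficients.

**Corollary 3.** Let $R$ be any two-dimensional local ring at a closed point of a $k_0$-scheme of finite type, and let $I$ be primary to the maximal ideal. There are $e_\infty\in\mathbb Q$ and $C$ such that $0\le e_{HK}(I_k,R_k)-e_\infty\le C/p^2$ for almost all reductions.

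Finally, convergence of derivatives is automatic for every polynomial.

**Theorem 4.** Let $0\ne f\in\mathbb Z[x_1,\dots,x_n]$ with $f(0)=0$. Let $1/\tau$ be the largest multiplicity of an irreducible factor of $f$ vanishing at $0$. There is a constant $C$ such that, for large $p$:

- $\phi_{f,p}=1$ on $[\tau,1]$;
- any one-sided derivatives of $\phi_{f,p}|_{[0,\tau]}$ at points $t,t'$ differ by at most $C(|t-t'|+1/p)$.

Consequently, if $\varepsilon_p=\sup|\phi_{f,p}-\phi|\to0$ for some function $\phi$, then $\phi|_{[0,\tau]}$ has a Lipschitz derivative, and
$$\sup_t|\partial_\pm\phi_{f,p}(t)-\partial_\pm\phi(t)|=O(\sqrt{\varepsilon_p}+1/p).$$

We do not prove that the limit exists for arbitrary polynomials in three or more variables.

### Method and credit

As in the graded case [Br, Tr], we express colengths through a syzygy sheaf. We extend this sheaf, with real weights, across the exceptional curves of a resolution, and maximize its second Chern character. Dickson's lemma shows that finitely many extensions suffice for all $t$. A maximizer is semistable along the exceptional curves, so Frobenius destabilizes it only slightly.

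The parabolic Chern character and its description as an average are standard; see [IS]. Optimizing an extension along an exceptional divisor is in the spirit of Chen and Sun [CS]. Lemma 5 is the parabolic form of an estimate of Shepherd-Barron [SB], used by Trivedi. The use of derivations in §5 is in the spirit of Monsky [Mo2].

The defect $\delta$ in §3 is the local Euler characteristic of Wahl [Wa] and Langer [La1]. Langer [La2] recently proved Wahl's conjecture on local asymptotic Riemann–Roch. We do not use that work, and have not determined whether it gives another route to the existence of the limit for one fixed ideal. Theorem 1 needs the uniformity in $t$, the polyhedral structure and the rate in Theorem 2.

## 2. Parabolic bundles on curves

In §§2–3 the ground field $k$ is algebraically closed, of any characteristic.

A *split valuation* on a finite-dimensional vector space over a discretely valued field is a function
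$$\nu\Big(\sum c_ae_a\Big)=\min_a(\operatorname{ord}c_a+w_a),$$
where $(e_a)$ is a basis and the *weights* $w_a$ are real.

Let $P$ be a smooth projective curve and $S\subset P$ a finite set. A *parabolic bundle* $W$ is a $k(P)$-vector space with a split valuation $\nu_x$ at each $x\in P$. We require that these be split by local frames of some vector bundle $G$, with weights zero outside $S$. Its degree is $\deg G$ plus the sum of all the weights. Normalizing the weights to lie in $[0,1)$ gives the usual notion [MS]. We use the following standard facts.

- Subspaces and quotients inherit parabolic structures, and degree is additive. At each point, any given subspace is spanned by part of a splitting basis.
- Harder–Narasimhan filtrations exist. A nonzero morphism $U\to U'$, meaning a linear map that does not decrease valuations, forces $\mu_{\min}(U)\le\mu_{\max}(U')$.
- The local sections with $\nu_x\ge0$ form a vector bundle $W_0$. The operation $W\mapsto W_0$ is exact, and $0\le\mu(W)-\mu(W_0)\le|S|$.

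By the *slopes* of a bundle we mean its Harder–Narasimhan slopes.

In characteristic $p$, let $F_q$ be the absolute $q$-power Frobenius, and write $e^q=F_q^*e$. The pullback $F_q^*W$ is split by the $e_a^q$, with weights $qw_a$. Pullback is exact and multiplies degrees by $q$.

**Lemma 5.** Put $\omega=\max(0,\deg\Omega_P(\log S))$. If $W$ is semistable of rank at most $r$, all slopes of $F_q^*W$ are within $2r\omega q/p$ of $q\mu(W)$.

*Proof.* Let $U$ be a proper nonzero step of the Harder–Narasimhan filtration of $F_p^*W$. The canonical connection $\sum c_ae_a^p\mapsto\sum e_a^p\otimes dc_a$ induces a linear map
$$U\longrightarrow(F_p^*W/U)\otimes\Omega_P(\log S).$$
It is regular off $S$. At a point of $S$ with parameter $y$, we have $\operatorname{ord}(y\,dc/dy)\ge\operatorname{ord}c$. So it is a parabolic morphism.

If this map were zero, Cartier descent would give $U=F_p^*W'$ with $\mu(W')>\mu(W)$, a contradiction. Hence consecutive slopes of $F_p^*W$ differ by at most $\omega$, and all are within $r\omega$ of $p\mu(W)$.

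Apply this to the Harder–Narasimhan factors of any $W'$ of rank at most $r$. We get $\mu_{\max}(F_p^*W')\le p\mu_{\max}(W')+r\omega$, and the corresponding bound for $\mu_{\min}$. Now iterate, using $1+p+\dots+q/p\le2q/p$. ∎

## 3. Weighted bundles on surfaces

Let $X$ be a smooth projective surface with function field $K$. Let $D$ be a simple normal crossing divisor, with set of components $\mathcal P$.

A *flagged bundle* $\mathbf E$ is a rank $r$ vector bundle $E$ with, for each $P\in\mathcal P$, a complete flag of subbundles
$$E|_P=\mathcal F_P^1\supset\dots\supset\mathcal F_P^{r+1}=0.$$
Put $d_{P,j}=\deg(\mathcal F_P^j/\mathcal F_P^{j+1})$.

Near every point there is an *adapted frame* $(e_a)$. This means that for each $P$ through the point there is a permutation $\sigma_P$ such that $\mathcal F_P^j$ is spanned by the $e_a$ with $\sigma_P(a)\ge j$. At a node $x\in P\cap P'$, choose a basis of the fibre adapted to both flags, lift it along each curve within the flag, glue, and lift to $X$. The set of pairs $(\sigma_P(a),\sigma_{P'}(a))$ is the relative position of the two flags at $x$, so it does not depend on the frame.

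A *weight vector* is a real vector $w=(w_{P,j})$ with
$$w_{P,1}\le\dots\le w_{P,r}\le w_{P,1}+1.$$
We call $w_P$ *reduced* if its entries lie in $[0,1)$. Write $w_P(a)=w_{P,\sigma_P(a)}$, and define
$$Q_{\mathbf E}(w)=\operatorname{ch}_2(E)+\sum_{P,j}\Big(d_{P,j}w_{P,j}+\tfrac12P^2\,w_{P,j}^2\Big)+\sum_{x\in P\cap P'}\sum_a w_P(a)\,w_{P'}(a).\tag{1}$$
The last sum counts each node once.

Let $q$ be $1$, or a power of $p$ if the characteristic is $p>0$. If $m$ is an integer vector and $m/q$ is a weight vector, let $E_q(m)\subset F_q^*E\otimes K$ be the bundle with local frames
$$\epsilon_a=\prod_Pz_P^{-m_P(a)}\,e_a^q,$$
where $z_P$ is a local equation of $P$.

To see that this is well defined, let $e'_a=\sum c_{ab}e_b$ be another adapted frame, and mark its data with primes. The function $c_{ab}$ vanishes on $P$ whenever $\sigma_P(b)<\sigma_P'(a)$. Hence the transition coefficients
$$c_{ab}^q\prod_Pz_P^{\,m_P(b)-m_P'(a)}\tag{2}$$
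are regular, and so are those in the opposite direction.

**Lemma 6.** We have $c_1(E_q(m))=qc_1(E)+\sum m_{P,j}P$ and $\operatorname{ch}_2(E_q(m))=q^2Q_{\mathbf E}(m/q)$.

*Proof.* The first formula is clear, and the second holds for $m=0$.

Any allowed $m$ can be joined to $0$ through allowed vectors by changing one entry at a time by $1$. Indeed, lower the first maximal entry of $m_P$ until $m_P$ is constant. Consecutive constant vectors are joined by lowering the entries in order.

Lowering $m_{P,j}$ by one gives a subsheaf of $E_q(m)$. The quotient is a line bundle $L$ on $P$, locally generated by the $\epsilon_a$ with $\sigma_P(a)=j$. Thus
$$\deg L=qd_{P,j}+m_{P,j}P^2+\sum_{x\in P\cap P'}m_{P'}(a),$$
where the sum runs over the nodes on $P$. So $\operatorname{ch}_2$ drops by $\deg L-P^2/2$. By (1), $q^2Q_{\mathbf E}(m/q)$ drops by the same amount. ∎

A pair $(\mathbf E,w)$ defines a split valuation $\nu_P$ on $E\otimes K$ for each $P$, with basis $e_a$ and weights $w_P(a)$. Call two pairs *equivalent* if they have the same bundle on $X\setminus D$ and the same valuations $\nu_P$.

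Conversely, take any bundle on $X\setminus D$ and any split valuations $\nu_P$. They come from a pair with reduced weights: multiply the splitting vectors by powers of $z_P$ and sort them. The resulting lattices define a reflexive, hence locally free, sheaf on $X$. The generic flags extend uniquely along the curves.

**Lemma 7.** Equivalent pairs have the same value of $Q$.

*Proof.* For $\beta\in[0,1]^{\mathcal P}$ put $m_{P,j}=\lfloor w_{P,j}+\beta_P\rfloor$. Then $E'=E_1(m)$ is the sheaf of sections that are regular off $D$ and satisfy $\nu_P\ge-\beta_P$. It depends only on $\beta$ and the equivalence class.

Put $y_{P,j}=m_{P,j}+\frac12-\beta_P$ and $B=\sum(\frac12-\beta_P)P$. By (1) and Lemma 6,
$$Q_{\mathbf E}(y)=\operatorname{ch}_2(E')+c_1(E')\cdot B+\tfrac r2B^2.$$
So this number also depends only on $\beta$ and the class.

Now choose $\beta$ uniformly at random. Each $y_{P,j}$ has mean $w_{P,j}$ and variance $1/12$, and entries belonging to different curves are independent. The mean of $Q_{\mathbf E}(y)$ is therefore $Q_{\mathbf E}(w)+\frac r{24}\sum P^2$. ∎

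Suppose that $w_P$ is reduced and takes the value $\alpha$ exactly for $j_0\le j\le j_1$. Put $G=\mathcal F_P^{j_0}/\mathcal F_P^{j_1+1}$. Adapted frames induce frames of $G$. Give their vectors the weights $w_{P'}(a)$ at each node $x\in P\cap P'$, and weight zero elsewhere. This defines a parabolic bundle $W_{P,\alpha}$ on $P$, with $S$ the set of nodes on $P$.

The vanishing of the $c_{ab}$ along $P'$ shows that $W_{P,\alpha}$ does not depend on the frames. For the same reason, it is unchanged if we alter the flag on $P$ inside $G$.

Call the pair *balanced along $P$* if $w_P$ is reduced and every $W_{P,\alpha}$ is semistable of slope $-\alpha P^2$.

**Lemma 8.** Suppose that $w_P$ is reduced, and that $Q$ cannot be increased by changing only $\nu_P$. Then the pair is balanced along $P$.

*Proof.* Let $0\neq W'\subset W_{P,\alpha}$. Alter the flag inside $G$ so that $W'$ is the generic fibre of $\mathcal F_P^{j'}/\mathcal F_P^{j_1+1}$. The new pair is equivalent to the old one.

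Add $\varepsilon$ to $w_{P,j}$ for $j'\le j\le j_1$. For small $\varepsilon\ge0$ we still have a weight vector. By (1), the derivative of $Q$ at $\varepsilon=0$ is
$$\deg W'+\alpha P^2\operatorname{rk}W'.\tag{3}$$
Hence (3) is at most zero. If $W'=W_{P,\alpha}$, small negative $\varepsilon$ is also allowed, so (3) vanishes. ∎

**Lemma 9.** Assume characteristic $p$ and $q\ge p$. If $(\mathbf E,w)$ is balanced along $P$, all slopes of $E_q(\lfloor qw\rfloor)|_P$ have absolute value at most $Cq/p$. Here $C$ depends only on $r$, $P^2$, the genus of $P$ and the number of nodes on $P$.

*Proof.* The entries of $\lfloor qw_P\rfloor$ lie in $[0,q-1]$. So (2) vanishes on $P$ whenever $w_P(b)<w_P'(a)$. Thus the $\epsilon_a$ with $w_P(a)\ge\alpha$ span a subbundle of the restriction. By (2), the graded pieces of this filtration are
$$(F_q^*W_{P,\alpha})_0\otimes\mathcal O_X(\lfloor q\alpha\rfloor P)|_P.$$
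By Lemma 5, their slopes have absolute value at most $2r\omega q/p+|S|+|P^2|$. ∎

Now let $\pi:X\to Y$ be a birational morphism to a normal proper surface. Assume that it is an isomorphism outside $D_0=\pi^{-1}(o)$, where $o$ is a point and $D_0$ is a union of components of $D$. For a bundle $E$, the sheaf $M(E)=(\pi_*E)^{\vee\vee}$ depends only on $E|_{X\setminus D_0}$. Put
$$\delta(E)=\chi(Y,M(E))-\chi(X,E)=\ell\big(M(E)/\pi_*E\big)+\ell(R^1\pi_*E)\ \ge0.\tag{4}$$

**Lemma 10.** If the slopes of $E|_P$ lie in $[-b,b]$ for every $P\subset D_0$, then $\delta(E)\le C(b+1)^2$. Here $C$ depends only on $r$ and on the genera and intersection matrix of the exceptional curves.

*Proof.* By negative definiteness, there is an effective cycle $Z$ with support $D_0$ and $Z\cdot P\le-1$ for all $P\subset D_0$. Choose cycles $0=Z_0<Z_1<\cdots$ with $Z_{i+1}=Z_i+P_i$ for a component $P_i$, and with $Z_{i+l}=Z_i+Z$. Then $Z_i\cdot P\le C-i/l$.

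The sheaf $M(E)$ is the union of the $\pi_*E(Z_i)$. Together with the theorem on formal functions, this gives
$$\delta(E)\le\sum_{i\ge0}\Big(h^0\big(E(Z_{i+1})|_{P_i}\big)+h^1\big(E(-Z_i)|_{P_i}\big)\Big).$$
A rank $r$ bundle on a curve has $h^0\le r\max(0,\mu_{\max}+1)$, as one sees by twisting down by points. Using Serre duality for $h^1$, the $i$-th summand is at most $2r\max(0,b+C'-i/l)$. Sum over $i$. ∎

## 4. Proof of Theorem 2

Write $(g^a)=(g_1^{a_1},\dots,g_N^{a_N})$, with $0\le a_i\le q$. Raising $a_i$ by one changes the colength by at most $\ell(R_k/(g_i,g_1^q,\dots,g_N^q))=O(q)$. For $t\in\mathbb Z[1/p]^N$, the limit $H_k(t)$ exists by [Mo1]. Hence it exists for all $t$ and is Lipschitz.

Choose $\pi:X\to Y$ and $D$ as in §3, with $\mathcal O_{Y,o}=R$ and with every $\operatorname{div}_X(g_i)$ supported on $D$. To obtain them, take a log resolution $X$ of a projective model, and glue $X\setminus D_0$ to a small neighbourhood of $o$.

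Let $\mathcal C$ be the set of components of $D_0$, and let $\mathcal B=\mathcal P\setminus\mathcal C$. Put $\gamma_{P,i}=\operatorname{ord}_Pg_i$. This configuration and its numerical data persist in almost all reductions.

**Step 1. Colengths are Euler characteristics.** In such a reduction, define $M_a$ and $J_a$ by
$$0\to M_a\to\bigoplus_i g_i^{a_i}\mathcal O_Y\xrightarrow{\ \text{sum}\ }J_a\to0,\qquad J_a\subset K.$$
The sheaf $M_a$ is reflexive, and $\chi(M_a)=N\chi(\mathcal O_Y)-\chi(J_a)$.

Let $B_a=\sum_{P\in\mathcal B}\min_i(a_i\gamma_{P,i})P$. Its support avoids $o$, because no curve through $o$ lies in the zero sets of all the $g_i$. The quotient $\mathcal O_Y(-B_a)/J_a$ is supported at $o$ and at the nodes of $D$ outside $D_0$. At $o$ it is $R_k/(g^a)$.

At a node $x\in P\cap P'$ outside $D_0$, the fractional ideal $J_a$ is monomial. The length of the quotient there is the area of the staircase determined by the points $(a_i\gamma_{P,i},a_i\gamma_{P',i})$. Once the orderings of the first coordinates and of the second coordinates are fixed, this area is an integral quadratic form in $a$. Riemann–Roch now gives
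$$\ell(R_k/(g^a))=\chi(M_a)+q^2\Theta(a/q)+O(q),\tag{5}$$
where $\Theta(a)$ is $B_a^2/2$ minus the sum of the areas. The function $\Theta$ is independent of the reduction, and is a rational quadratic form on each of finitely many rational polyhedral cones.

**Step 2. Weights along the nonexceptional curves.** In Steps 2 and 3 we work over $k_0$. Put $r=N-1$ and
$$V=\{y\in K^N:\textstyle\sum y_i=0\}.$$
On $X\setminus D$ we use the trivial bundle $V\cap\mathcal O^N$. For $P\in\mathcal B$ and $t\in[0,1]^N$, put
$$\nu_P^t(y)=\min_i(\operatorname{ord}_Py_i-t_i\gamma_{P,i}).$$
Let $u_i$ be the standard basis of $K^N$, and let $i_0$ minimize $t_i\gamma_{P,i}$. For any integers $n_i$, the valuation $\nu_P^t$ is split by
$$z_P^{n_i}(u_i-u_{i_0})\quad(i\ne i_0),\qquad\text{with weights }n_i-t_i\gamma_{P,i}.\tag{6}$$

Cut the cube into finitely many full-dimensional rational polytopes $T$ with the following property. On each $T$, and for each $P\in\mathcal B$, we can fix $i_0$ and the $n_i$ so that these weights lie in $[0,1]$ in a fixed order.

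Fix $T$. Then (6) gives a fixed lattice and flag along each $P\in\mathcal B$, with weights $w(t)$ that are affine in $t$. Let $\mathfrak F$ be the set of all flagged bundles in $V$ that have the chosen restriction to $X\setminus D$ and these lattices and flags along $\mathcal B$. For weights $v$ along $\mathcal C$, write $Q_{\mathbf E}(v,t)=Q_{\mathbf E}(v,w(t))$.

**Step 3. Finitely many bundles suffice.** We claim that there is a finite set $\mathfrak F_0\subset\mathfrak F$ such that, for every $t\in T$, some pair $(\mathbf E,(v,w(t)))$ with $\mathbf E\in\mathfrak F_0$ is balanced along all curves of $\mathcal C$.

Let $\Sigma$ be the product over $\mathcal P$ of the simplices $0\le w_{P,1}\le\dots\le w_{P,r}\le1$. Its vertices are integer vectors. At a vertex $m$, Lemma 6 gives
$$Q_{\mathbf E}(m)=\operatorname{ch}_2(E')\in\tfrac12\mathbb Z,\qquad E'=E_1(m).$$
By Riemann–Roch and (4),
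$$2\operatorname{ch}_2(E')+2r\chi(\mathcal O_X)=\chi(E')+\chi(E'^\vee)\le\chi(M(E'))+\chi(M(E'^\vee)).$$
The right side is independent of $\mathbf E\in\mathfrak F$, because $E'|_{X\setminus D_0}$ is. So the vectors of vertex values $(2Q_{\mathbf E}(m))_m$ are integral and bounded above.

Dickson's lemma says that a subset of $\mathbb N^d$ has finitely many minimal elements. Hence there is a finite set $\mathfrak F_0$ such that each $\mathbf E\in\mathfrak F$ satisfies $Q_{\mathbf E}\le Q_{\mathbf E'}$ at all vertices, for some $\mathbf E'\in\mathfrak F_0$. By (1), $Q_{\mathbf E'}-Q_{\mathbf E}$ is affine in each block $w_P$ separately. So the inequality holds on all of $\Sigma$.

By Lemma 7 and compactness, for each $t$ the maximum of $Q$ over all choices of split valuations along $\mathcal C$ is therefore attained. It is attained by some $\mathbf E\in\mathfrak F_0$ and some $v$ with entries in $[0,1]$.

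Entries of $v$ equal to $1$ can be made $0$, by dividing the corresponding frame vectors by $z_P$ and reordering. If we fix one generic frame for each $\mathbf E$ and $P$, this produces only finitely many more flagged bundles. Add them to $\mathfrak F_0$. Lemma 8 proves the claim.

**Step 4. Balance is a linear condition and survives reduction.** For $\mathbf E\in\mathfrak F_0$, let $\Gamma_{\mathbf E}$ be the set of $(t,v)$, with $t\in T$, for which the pair is balanced along $\mathcal C$.

There are finitely many subquotients $G$ of the flags of $\mathbf E$. Define the *type* of a subbundle $G'\subset G$ to consist of its rank, its degree, and the dimensions of its intersections with the induced flags at the nodes. The parabolic degree of $G'$ is $\deg G'$ plus a sum of at most $r|S|$ weights. The type determines which weights occur.

Since $\alpha P^2\le0$, expression (3) is automatically nonpositive when $\deg G'\le-r|S|$. Degrees of subbundles are bounded above, so only finitely many types matter. Once we fix which entries of $v$ coincide, balance is thus a finite system of rational linear equations and inequalities, some strict. So $\Gamma_{\mathbf E}$ is a finite union of bounded convex sets defined by such systems.

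Spread out the bundles of $\mathfrak F_0$, with their flags, their adapted frames, their trivializations off $D$, and the frames (6). In almost all reductions the polynomials $Q_{\mathbf E}$ are unchanged.

Embed each $G$ over $\Lambda$ as a subbundle of a sum of line bundles. This bounds the degrees of its subbundles from above in all fibres. The subbundles of degree greater than $-r|S|$ are therefore parametrized by open parts of finitely many Quot schemes over $\Lambda$. Each type defines a constructible subset. By Chevalley's theorem, after localizing $\Lambda$, every such type that occurs in a reduction also occurs over $k_0$.

Consequently, in almost all reductions, *every* point of every $\Gamma_{\mathbf E}$ still gives a balanced pair.

**Step 5. The estimate.** Fix such a reduction. Let $(t,v)\in\Gamma_{\mathbf E}$ with $t=a/q$, and put $E'=E_q(\lfloor q(v,w(t))\rfloor)$.

Identify $F_q^*V$ with $V$ by sending $y^q$ to $(y_1^q,\dots,y_N^q)$. By (6), along $P\in\mathcal B$ the bundle $E'$ has the generic frame
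$$z_P^{a_i\gamma_{P,i}}(u_i-u_{i_0}),\qquad i\ne i_0.$$
This is also a frame of $M_a$. The two sheaves agree off $D$ as well. By reflexivity, $M(E')=M_a$.

Lemma 6 and Riemann–Roch give $\chi(E')=q^2Q_{\mathbf E}(v,t)+O(q)$. Lemmas 9 and 10 give $0\le\delta(E')\le Cq^2/p^2$, with $C$ independent of $t$, $q$ and the reduction. Substitute into (5), and let $q\to\infty$ with $t$ fixed:
$$0\le H_k(t)-\Theta(t)-Q_{\mathbf E}(v,t)\le C/p^2\qquad(t\in\mathbb Z[1/p]^N).\tag{7}$$

The projections of the $\Gamma_{\mathbf E}$ cover $T$. Apply Fourier–Motzkin elimination to their convex pieces, choosing each coordinate of $v$ in turn as the midpoint of its allowed interval. This covers $T$ by finitely many full-dimensional rational polytopes $T'$. On the interior of each $T'$ we have $(t,v(t))\in\Gamma_{\mathbf E}$ for one $\mathbf E$ and one rational affine function $v(t)$.

Subdivide further so that $\Theta$ is polynomial on each $T'$. On $T'$ put
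$$H(t)=\Theta(t)+Q_{\mathbf E}(v(t),t).$$
By density and continuity, (7) gives $0\le H_k-H\le C/p^2$ on all of $T'$. Letting $p\to\infty$ shows that these polynomials agree on overlaps, also between different $T$. ∎

**Proof of Corollary 3.** Write $R$ as a localization of a two-dimensional affine algebra $B$. A prime filtration and the normalization sequences express the class of $B$, in the Grothendieck group of modules, as a positive combination of the normalizations of its two-dimensional components, modulo modules of dimension at most one.

By generic freeness, these finitely many sequences stay exact in almost all reductions. Hilbert–Kunz multiplicity is additive and vanishes on modules of smaller dimension [Mo1]. Apply Theorem 2 with $t=(1,\dots,1)$ at each point of the normalizations over the given point, omitting generators of $I$ that become zero. ∎

## 5. Proof of Theorem 4

Unused variables do not change $\phi_{f,p}$, so assume $n\ge2$. Let $f_1,\dots,f_d\in\mathbb Z[x]$ be the distinct irreducible factors of $f$ that vanish at $0$, with multiplicities $b=(b_1,\dots,b_d)$. Write $\mathbf f^c=\prod f_j^{c_j}$ for $c\in\mathbb N^d$. For large $p$, the polynomial $f$ is a unit times $\mathbf f^b$ in $A=A_p$.

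If $a/q\ge\tau$, some $f_i^q$ divides $f^a$. Hence $\phi_{f,p}=1$ on $[\tau,1]$.

For each $i$, choose a partial derivative $\partial_i$ with $\partial_if_i\ne0$, and put $h_i=(\partial_if_i)\prod_{j\ne i}f_j$. Then $f_i$ and $h_i$ are coprime over $\mathbb Q$, and hence modulo every large $p$. It follows that
$$\ell\big(A/(\mathfrak m^{[q]},f_i,h_i)\big)\le Cq^{n-2},\tag{8}$$
with $C$ independent of $p$ and $q$. This is trivial if $h_i$ is a unit. Otherwise, extend the field and change coordinates linearly so that $f_i,h_i,x_3,\dots,x_n$ is a system of parameters. Its colength is at most $\deg f_i\deg h_i$ by Bézout's theorem. Replacing $x_3,\dots,x_n$ by their $q$-th powers multiplies the colength by $q^{n-2}$.

Put
$$I_c=(\mathfrak m^{[q]}:\mathbf f^c),\qquad\lambda_i^q(c)=q^{1-n}\ell\big(A/(I_c,f_i)\big).$$
With $1_i$ denoting the $i$-th unit vector, we have
$$q^{n-1}\lambda_i^q(c)=\ell\big(A/(\mathfrak m^{[q]},\mathbf f^{c+1_i})\big)-\ell\big(A/(\mathfrak m^{[q]},\mathbf f^c)\big).\tag{9}$$

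**Claim.** If $c_j\ge1$, and either $j\ne i$ or $p\nmid c_i$, then
$$0\le\lambda_i^q(c-1_j)-\lambda_i^q(c)\le C/q.$$

The difference is $q^{1-n}\ell(L)$, where $L=(I_c,f_i)/(I_{c-1_j},f_i)$. We first show that $h_i$ kills $L$. If $j\ne i$, then $f_j$ already kills it. If $j=i$, take $y\in I_c$. Since $\partial_i$ preserves $\mathfrak m^{[q]}$, that ideal contains
$$\Big(\prod_{l\ne i}f_l\Big)\,\partial_i(\mathbf f^cy)=\mathbf f^{c-1_i}(c_ih_iy+f_iy')$$
for some $y'\in A$. As $c_i$ is invertible, $h_iy\in(I_{c-1_i},f_i)$.

Now $L$ is a subquotient of $A'=A/(\mathfrak m^{[q]},f_i)$. If $h_i$ is a unit then $L=0$. Otherwise, view $A'$ as a nilpotent $\mathbb F_p[T]$-module with $T$ acting as $h_i$. Over a principal ideal domain, a subquotient needs no more generators than the module itself. So $\ell(L)\le\ell(A'/h_iA')$, and (8) proves the claim.

By flatness of Frobenius and (9), $\lambda_i^q(c)$ is the average of the numbers $\lambda_i^{pq}(pc+l\,1_i)$ for $0\le l<p$. The claim applies to every unit step inside the box $pc+\{0,\dots,p-1\}^d$. Therefore
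$$|\lambda_i^{pq}(c')-\lambda_i^q(\lfloor c'/p\rfloor)|\le dC/q.$$
Summing a geometric series gives $|\lambda_i^q(c)-\lambda_i^p(\lfloor pc/q\rfloor)|\le2dC/p$. At level $p$, the claim applies to every unit step inside $\{0,\dots,p-1\}^d$. Hence
$$|\lambda_i^q(c)-\lambda_i^q(c')|\le C'\big(\|c-c'\|_1/q+1/p\big)\qquad\text{for }c,c'\in\{0,\dots,q-1\}^d.\tag{10}$$

Fix a monotone lattice path from $0$ to $b$, and suppose $(a+1)/q<\tau$. By (9), the difference quotient of $\phi_{f,p}$ on $[a/q,(a+1)/q]$ is the sum of the $\lambda_i^q$ along this path translated by $ab$. By (10), two such quotients differ by at most $C''(|a-a'|/q+1/p)$.

Letting $q\to\infty$ gives the asserted bound at points of differentiability in $(0,\tau)$. By concavity, all one-sided derivatives on $[0,\tau]$ are limits of derivatives at such points. This proves the first assertion.

For the consequence, note that the difference quotients of $\phi_{f,p}$ on intervals $J,J'\subset[0,\tau]$ differ by at most $C(\operatorname{diam}(J\cup J')+1/p)$. Passing to the limit shows that $\phi|_{[0,\tau]}$ has a $C$-Lipschitz derivative. Comparing difference quotients on an interval of length $\eta$ containing $t$ gives, for the restrictions to $[0,\tau]$,
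$$|\partial_\pm\phi_{f,p}(t)-\phi'(t)|\le C(2\eta+1/p)+2\varepsilon_p/\eta.$$
Take $\eta=\sqrt{\varepsilon_p}+1/p$. On $[\tau,1]$ both functions are constant. ∎

## 6. Proof of Theorem 1

Let $\mathcal K$ be the class of concave, nondecreasing, Lipschitz functions on $[0,1]$ that vanish at $0$. Each $\kappa\in\mathcal K$ can be written as
$$\kappa(t)=\int\min(s,t)\,d\rho_\kappa(s).$$
Here $\rho_\kappa$ is the positive measure $-\kappa''$ on $(0,1)$, plus a mass $\partial_-\kappa(1)$ at $1$. Its total mass is $\partial_+\kappa(0)$.

By Fubini's theorem, $\int\kappa\,d\rho_\phi=\int\phi\,d\rho_\kappa$. Hence, for $\kappa,\phi,\tilde\phi\in\mathcal K$,
$$0\le\tilde\phi-\phi\le\varepsilon\quad\Longrightarrow\quad0\le\int\kappa\,d(\rho_{\tilde\phi}-\rho_\phi)\le\varepsilon\,\partial_+\kappa(0).\tag{11}$$

We treat tree polynomials by induction. For a variable, $\phi_{f,p}(t)=t$ and there is nothing to prove.

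Let $f=\Phi(g,h)$, where $g$ and $h$ have $n_1$ and $n_2$ variables. Write $\rho_{g,p}$ and $\rho_g$ for the measures of $\phi_{g,p}$ and $\phi_g$, and likewise for $h$. Their masses are at most $\deg g$ and $\deg h$ respectively, since $e_{HK}$ is at most the multiplicity.

Apply Theorem 2 to the elements $u,v,\Phi$ at the origin of the plane. Call the resulting functions $H_p$ and $H$. By flatness of Frobenius,
$$H_p(a/q,b/q,c/q)=q^{-2}\,\ell\big(\mathbb F_p[u,v]/(u^a,v^b,\Phi^c)\big).$$
For a nilpotent operator $T$ on a finite-dimensional space $L$, the function $c\mapsto\dim L/T^cL$ is concave. So $H_p$ and $H$ belong to $\mathcal K$ in each variable separately.

**The integral formula.** We need Meng's formula [Me], which builds on Han and Monsky [HM]:
$$\phi_{f,p}(t)=\iint H_p(s,s',t)\,d\rho_{g,p}(s)\,d\rho_{h,p}(s').\tag{12}$$
Here is a short proof. Decompose $\mathbb F_p[x_1,\dots,x_{n_1}]/\mathfrak m^{[q]}$ into Jordan blocks for $g$. Place a mass $q^{1-n_1}$ at $a/q$ for each block of size $a$. The resulting measure belongs to the piecewise linear interpolation of $\phi_{g,p}$ at the points of $\frac1q\mathbb Z$. Do the same for $h$.

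Tensoring the two decompositions gives (12) for $t\in\frac1q\mathbb Z$, with these discrete measures. Let $q\to\infty$, using (11) in each variable, and extend to all $t$ by continuity.

**Parts (a) and (b).** Define
$$\phi_f(t)=\iint H(s,s',t)\,d\rho_g(s)\,d\rho_h(s').$$
Then $\phi_f\in\mathcal K$, and $\phi_{f,p}-\phi_f$ equals
$$\iint(H_p-H)\,d\rho_{g,p}\,d\rho_{h,p}+\iint H\,d(\rho_{g,p}-\rho_g)\,d\rho_{h,p}+\iint H\,d\rho_g\,d(\rho_{h,p}-\rho_h).$$
Each term lies in $[0,C/p^2]$. For the first, use Theorem 2. For the others, use (11), the inductive hypothesis, and the fact that $H$ is Lipschitz. This proves (a), and Theorem 4 then gives (b).

By induction, $\rho_g$ is a finite sum of rational masses at rational points and of rational polynomial densities, of degree at most $n_1-2$, on rational intervals. The same holds for $\rho_h$ with $n_2$.

Thus, apart from finitely many rational $t$, the value $\phi_f(t)$ is a finite sum of integrals of rational polynomials over the slices at height $t$ of rational polytopes. Such an integral is a rational polynomial in $t$ between consecutive heights of vertices. The degree is at most $2+(n_1-1)+(n_2-1)=n$.

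**Part (c).** The signs follow from (a), since $\phi_{f,p}-\phi_f$ vanishes at $0$ and $1$. For the rates, differentiate (12) at the endpoints, using dominated convergence. The integrands are
$$\xi_0(s,s')=\partial_+H_p(s,s',0),\qquad\xi_1(s,s')=\partial_-H_p(s,s',1).$$
We show that for large $p$ they do not depend on $p$.

Both are nondecreasing in $s$ and $s'$. For $\xi_1$, this holds because $H_p(s,s',1)-H_p(s,s',t)$ is the normalized colength of a colon ideal $(u^a,v^b):\Phi^c$. So it suffices to find continuous formulas for positive $s,s'\in\mathbb Z[1/p]$. Work over $k=\overline{\mathbb F}_p$.

In dimension one, Hilbert–Kunz and Hilbert–Samuel multiplicities agree [Mo1]. The multiplicity of $(u^a,v^b)$ on $k[[u,v]]/(\Phi)$ is the minimum of $ja+ib$ over the monomials $u^iv^j$ of $\Phi$. Indeed, both quantities are additive over factors of $\Phi$. They agree for $u$, for $v$, and for every other irreducible factor, since its Newton polygon has a single edge. Hence
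$$\xi_0(s,s')=\min\{js+is':u^iv^j\text{ occurs in }\Phi\}.$$

Next, $\xi_1$ is the limit of $q^{-1}$ times the colength of $(u^a,v^b):\Phi^{q-1}$, where $a=qs$ and $b=qs'$. If $\Phi\in(u,v)^2$, this colength is at most one, so $\xi_1=0$.

Otherwise, by symmetry, we may assume that $\Phi$ is a unit times $v-\psi(u)$, where $l=\operatorname{ord}\psi=\operatorname{ord}\Phi(u,0)$. If $\psi=0$, then $f$ is a unit times $h$ and induction applies. If not, we use
$$(v-\psi)^{q-1}=\sum_{j<q}v^j\psi^{q-1-j}.$$
It shows that the colon ideal is $(v-\psi,\,u^{\max(0,a-l(q-b))})$. Hence
$$\xi_1(s,s')=\max\big(0,\;s-l(1-s')\big).$$

In each variable, both $\xi_0$ and $\xi_1$ are a bounded constant plus a difference of two functions in $\mathcal K$ with bounded slopes. By induction on (c), the total masses of $\rho_{g,p}$ and $\rho_g$ differ by $O(p^{-2})$, and likewise for $h$. Together with (11), this gives
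$$\iint\xi_i\,d\rho_{g,p}\,d\rho_{h,p}=\iint\xi_i\,d\rho_g\,d\rho_h+O(p^{-2}).$$
By (b), the integrals on the right are the endpoint derivatives of $\phi_f$. This proves (c) and completes the induction.

**Isolated singularities of corank at most two.** Let $j(f)$ be the Jacobian ideal, and choose $N$ with $\mathfrak m^N\subset j(f)$ in $\mathbb Q[x]_{(x)}$. This containment persists modulo large $p$.

We use the following theorem of [BGM]. Over an algebraically closed field, if $0\neq f\in\mathfrak m^2$ and $\mathfrak m^{N+2}\subset\mathfrak m^2j(f)$, then $f$ is determined up to a formal change of coordinates by its terms of degree at most $2N-\operatorname{ord}f+2$.

The splitting lemma over $\mathbb Q$ gives a polynomial substitution, with invertible linear part, that takes $f$ to
$$f_0=c_1x_1^2+\dots+c_{n-2}x_{n-2}^2+g(x_{n-1},x_n)\pmod{\mathfrak m^{2N+1}},$$
with $g$ a polynomial. So $f$ and $f_0$ are formally equivalent over $\overline{\mathbb F}_p$ for large $p$, and $\phi_{f,p}=\phi_{f_0,p}$. A nonzero integer multiple of $f_0$ is a tree polynomial.

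**Optimality.** Let $f=x^2+y^3$. By [CSTZ, §3], $\phi_f(t)=1-\frac32(\frac56-t)^2$ on $[\frac16,\frac56]$.

Let $p\equiv5\pmod6$ and $a=(5p-1)/6$. A monomial $x^{2i}y^{3j}$ outside $\mathfrak m^{[p]}$ has $i+j\le\frac{p-1}2+\frac{p-2}3<a$. So $f^a\in\mathfrak m^{[p]}$. At $t=a/p$ we obtain
$$\phi_{f,p}(t)-\phi_f(t)=\frac1{24p^2},\qquad\phi_f'(t)-\partial_+\phi_{f,p}(t)=\frac1{2p}.$$
Thus the exponents in (a) and (b) are optimal.

For (c), the quadric in five variables has $e_{HK}=1+\frac{5p^2+3}{24p^2+12}$ [PSSY]. The Fermat cubic in four variables has $s=\frac18-\frac{p\pm1}{4(3p^3-p\pm2)}$ [CSTZ, Theorem 7.1]. In both cases the distance to the limit has exact order $p^{-2}$. ∎
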